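\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Convex tilings by counting tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kenyon proved that the tiles in a convex tiling of a convex polygon can be given arbitrary new shapes with the same edge directions: homothetic copies of the new shapes form an equivalent tiling of a convex polygon, unique up to homothety. We give a short proof that needs no Kasteleyn matrix, dimer cover or deformation argument. It rests on a count of the tangents from a point to the tiles. The same count shows that areas and orientations determine a tiling.
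\end{abstract}

\section{Introduction}

Dehn \cite{Dehn} observed in 1903 that the sizes of the squares in a squared rectangle are governed by linear equations. Brooks, Smith, Stone and Tutte \cite{BSST} read these equations as Kirchhoff's laws, and Tutte \cite{Tutte} carried the method over to equilateral triangles. For tiles which are arbitrary convex polygons, Kenyon and Sheffield \cite{KS} found that the dimer model takes the place of the electrical network.

This paper concerns the main theorem of Kenyon's \emph{Families of convex tilings} \cite[Theorem 2]{Kenyon}. Take a tiling of a convex polygon, and replace each tile by any convex polygon with the same edge directions. The theorem says that the new pieces can be rescaled so that they fit together as before and again tile a convex polygon, and that this can be done in only one way up to homothety. The scale factors may be negative or zero.

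The only earlier proof we know is Kenyon's. It shows that the equations for the scale factors form a Kasteleyn matrix, constructs a dimer cover, and applies Kasteleyn's theorem \cite{Kast} to find the rank. It then deforms the old shapes into the new ones and follows a map of a disk along the deformation, to see that the solution is a tiling. (Perfect matchings play a similar role for pentagon contact systems in \cite{FSS}.)

We replace all of these steps by one identity (Lemma \ref{count}), which compares the number of tangents from a point to the tiles with the number of tangents to the boundary. It implies that every nontrivial solution of the equations is a tiling of a convex polygon with no side missing (Proposition \ref{tiling}). A dimension count then gives a solution, and subtracting two solutions gives uniqueness (Theorem \ref{shapes}). The only outside results used are Euler's formula and the angle sum of a polygon.

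A second use of the identity shows that two different equivalent tilings of a polygon, with the same edge directions and tile orientations, contain a pair of corresponding tiles of which one lies inside the other (Theorem \ref{nested}). This strengthens Kenyon's uniqueness theorem for areas \cite[Theorem 5]{Kenyon}. For rectangles it was proved, by another method, by Eppstein, Mumford, Speckmann and Verbeek \cite{EMSV}.

Counting sign changes on a planar map is an old technique. It goes back to Cauchy's rigidity theorem, and Alexandrov \cite[Chapter 6]{Alex} applied it to parallel displacements of the sides of polygons. The closest model for our argument is the proof of Tutte's embedding theorem by Gortler, Gotsman and Thurston \cite{GGT}. Locating a point by counting the tangents through it is the idea of Martinez-Maure's index formula for hedgehogs \cite{MM}. We use no result from these papers.

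\bigskip

Throughout, $R$ is a convex polygon with $n$ sides, and $T=\{t_w\}_{w\in W}$ is a \emph{tiling} of $R$: a finite family of convex polygons with disjoint interiors and union $R$. A \emph{vertex} is a corner of some tile. As in \cite{Kenyon}, we assume that $T$ is \emph{nondegenerate}: at each vertex other than a corner of $R$, the tiles having a corner there fill exactly a half-disk. Such a vertex is called a `T', and it may have several legs. We also allow several tiles to meet at a corner of $R$.

\section{Background on redrawings}

Let $V$ be the set of vertices. They cut the sides of the tiles into a set $E$ of \emph{edges}. Let $k_w$ be the number of corners of $t_w$. The angles of the tiles add up to $\pi$ at each of the $|V|-n$ T's, and to a total of $(n-2)\pi$ at the corners of $R$. This and Euler's formula give
\begin{equation}\label{euler}
\sum_w (k_w-2)=|V|-2,\qquad |V|-|E|+|W|=1.
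\end{equation}

Let $P$ be a tile or $R$ itself, with corners $v_1,\dots,v_k$ in counterclockwise order (indices are taken mod $k$). Following \cite{Kenyon}, let $V_P$ be the space of closed polygonal paths, up to translation, whose side vectors are $\lambda_i(v_{i+1}-v_i)$ with $\lambda_i\in\R$. It is a vector space of dimension $k-2$, in which scalar multiplication acts by homothety. We call the $\lambda_i$ \emph{stretch factors}.

Let $C_P\subset V_P$ consist of the paths whose stretch factors are all positive, all negative, or all zero. In the first case the path bounds a convex $k$-gon whose corners are translates of those of $P$. In the second case the same holds after a half-turn. These are the two \emph{orientations}. In the third case the path has \emph{collapsed} to a point. We identify an element of $C_P$ with the convex set it bounds, keeping the labels on its sides.

A \emph{redrawing} of $T$ is a map $f:V\to\R^2$ such that $f(u)-f(v)$ is a real multiple of $u-v$ for every edge $uv$. (These are the parallel redrawings of rigidity theory \cite{Whiteley}.) Redrawings form a vector space containing the constants and the identity map $\id$. Each side of $P$ is a union of collinear edges, so the path $f(P)=f(v_1)\cdots f(v_k)$ defines an element of $V_P$, depending linearly on $f$. Adding $\eps\,\id$ to $f$ adds $\eps$ to every stretch factor.

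We call $f$ \emph{admissible} if $f(t_w)\in C_{t_w}$ for every $w$; nothing is assumed about $f(R)$. Note that
\begin{equation}\label{perturb}
\text{if $f$ is admissible, so are $-f$ and $f+\eps\,\id$ for small $\eps$ of either sign.}
\end{equation}
Indeed, stretch factors which are all positive or all negative remain so, and stretch factors which are all zero become all equal to $\eps$.

A tiling $\{s_w\}$ is \emph{combinatorially equivalent} to $T$, with the same edge directions, if $s_w=f(t_w)$ for an admissible redrawing $f$. In \cite{Kenyon} this notion is phrased in terms of a bipartite graph. We give the translation in Section \ref{graph}.

\section{Shapes can be prescribed}

\subsection{Counting tangents}

Fix a redrawing $f$ and a point $p\in\R^2$. Let $P$ be a tile or $R$, let $\nu_i$ be the inward unit normal of its side $v_iv_{i+1}$, and put
$$x_i=\langle \nu_i,\,p-f(v_i)\rangle=\langle \nu_i,\,p-f(v_{i+1})\rangle .$$
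Call $p$ \emph{generic} if no $x_i$ vanishes, for any $P$. This excludes finitely many lines. For generic $p$, let $\tau(P)$ be the number of sign changes in the cyclic sequence $x_1,\dots,x_k$.

For each vertex $v$, let $L_v$ be the line through $v$ parallel to $p-f(v)$. By genericity it contains no side ending at $v$. The numbers $x_{i-1},x_i$ are the inner products of $p-f(v_i)$ with the two inward normals at $v_i$. So they have the same sign exactly when $L_{v_i}$ enters the interior of $P$. In other words, $\tau(P)$ is the number of corners $v$ of $P$ at which $L_v$ is tangent to $P$. See Figure \ref{fig}.

\begin{figure}
\begin{center}
\begin{tikzpicture}
\fill[gray!30] (0,0)--(50:1.5) arc (50:115:1.5)--cycle;
\draw[thick] (-1.7,0)--(1.7,0);
\draw[thick] (50:1.7)--(0,0)--(115:1.7);
\draw[dashed] (260:0.8)--(80:1.9) node[above]{$L_v$};
\fill (0,0) circle (1.5pt) node[below right]{$v$};
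\begin{scope}[xshift=6cm]
\draw[thick,fill=gray!30] (0,0)--(1.4,-0.2)--(1.9,0.7)--(1,1.4)--(0,1)--cycle;
\draw[dashed] (1.6,-0.4)--(-2,0.5)--(1.8,1.64);
\fill (-2,0.5) circle (1.5pt) node[left]{$p$};
\fill (0,0) circle (1.5pt);
\fill (1,1.4) circle (1.5pt);
\node at (0.9,0.55) {$f(P)$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{\label{fig}A line through a T enters exactly one of the corners there. A point outside a convex polygon lies on exactly two tangents.}
\end{figure}

\begin{lemma}\label{count}
For any redrawing $f$ and any generic $p$,
$$\sum_w\bigl(2-\tau(t_w)\bigr)=2-\tau(R).$$
\end{lemma}

\begin{proof}
Count the pairs $(v,w)$ such that $v$ is a corner of $t_w$ and $L_v$ enters $t_w$. At a T the corners fill a half-disk, so there is exactly one such pair. At a corner $v$ of $R$ there is one if $L_v$ enters $R$, and none otherwise. Hence $\sum_w(k_w-\tau(t_w))=|V|-\tau(R)$. Now subtract the first equation of \eqref{euler}.
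\end{proof}

\begin{lemma}\label{two}
Let $p$ be generic. If $f(P)\in C_P$, then $\tau(P)=0$ when $p$ lies in $f(P)$, and $\tau(P)=2$ otherwise.
\end{lemma}

\begin{proof}
Suppose $f(P)$ is not collapsed. Its corners are those of $P$ up to translation and a half-turn, so $L_v$ is tangent to $P$ exactly when the line through $p$ and $f(v)$ is tangent to $f(P)$. A convex polygon has no tangent through an interior point and two through an exterior point, each touching a single corner since $p$ is generic.

If $f(P)$ is a point, then $p$ is not that point, and the lines $L_v$ at the corners of $P$ are all parallel. Two of them are tangent to $P$.
\end{proof}

\subsection{From a redrawing to a tiling}

\begin{proposition}\label{tiling}
Let $f$ be a nonconstant admissible redrawing. Then the stretch factors of $f(R)$ are all positive or all negative, and the sets $f(t_w)$ tile the convex $n$-gon $f(R)$.
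\end{proposition}

\begin{proof}
For any admissible $f$ and generic $p$, Lemmas \ref{count} and \ref{two} give
\begin{equation}\label{cover}
2-\tau(R)=2\,\#\{w: p\in f(t_w)\}.
\end{equation}
In particular $\tau(R)\le2$.

We first show that $f(R)\in C_R$. Suppose not, and let $\lambda_1,\dots,\lambda_n$ be the stretch factors of $f(R)$. After replacing $f$ by $-f$ if necessary, some $\lambda_i>0$ and some $\lambda_j\le0$. Now replace $f$ by $f-\eps\,\id$ with $\eps>0$ small. By \eqref{perturb} it is still admissible, and the $\lambda_i$ are now nonzero and of both signs. Number the corners of $R$ so that $\lambda_2>0>\lambda_3$. At $p=f(v_3)$ we have $x_2=x_3=0$, while
$$x_1=\lambda_2\langle\nu_1,\,v_3-v_2\rangle>0,\qquad
x_4=\lambda_3\langle\nu_4,\,v_3-v_4\rangle<0,$$
because both inner products are positive by the convexity of $R$. (In particular $n\ge4$.) Since $\nu_2$ and $\nu_3$ are independent, there is a generic $p$ near $f(v_3)$ with $x_2<0<x_3$. There $x_1,x_2,x_3,x_4$ have signs $+,-,+,-$, contradicting $\tau(R)\le2$.

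Lemma \ref{two} therefore applies to $R$, and \eqref{cover} says that a generic point lies in exactly one $f(t_w)$ if it lies in $f(R)$, and in none otherwise. So the uncollapsed tiles lie in $f(R)$, have disjoint interiors, and cover $f(R)$ if it is not a point.

Finally, apply what we have proved to $f+\eps\,\id$, which has no collapsed tile for small $\eps>0$. It sends every vertex into the convex hull of the images of the corners of $R$. Letting $\eps\to0$ gives $f(V)\subset f(R)$. Thus the collapsed tiles also lie in $f(R)$, and $f(R)$ is not a point since $f$ is nonconstant.
\end{proof}

\subsection{From shapes to a tiling}

\begin{theorem}[Kenyon \cite{Kenyon}]\label{shapes}
Let $T=\{t_w\}$ be a nondegenerate tiling of a convex $n$-gon $R$, and choose a polygon $t'_w\in C_{t_w}\setminus\{0\}$ for each $w$. Then some convex $n$-gon $R'\in C_R$ has a tiling $\{s_w\}$, combinatorially equivalent to $T$, in which each $s_w$ is a translate of $a_wt'_w$ for some $a_w\in\R$. This tiling is unique up to homothety.
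\end{theorem}

\begin{proof}
Let $\mathcal L$ be the vector space of redrawings $f$ such that $f(t_w)$ lies on the line $\R t'_w\subset V_{t_w}$ for every $w$. All of them are admissible. By Proposition \ref{tiling}, the tilings we seek are exactly those given by the nonconstant elements of $\mathcal L$.

A map $V\to\R^2$ has $2|V|$ coordinates. Membership in $\mathcal L$ imposes one linear condition for each edge, and then $k_w-3$ for each tile. By \eqref{euler},
$$\dim\mathcal L\ \ge\ 2|V|-|E|-\sum_w(k_w-3)\ =\ |V|-|E|+|W|+2\ =\ 3.$$
The constants have dimension $2$, so $\mathcal L$ contains a nonconstant $f$.

Let $g\in\mathcal L$. The first side of $f(R)$ has nonzero stretch factor, so for some $\alpha\in\R$ the first side of $(g-\alpha f)(R)$ has stretch factor zero. By Proposition \ref{tiling}, $g-\alpha f$ is constant.
\end{proof}

\subsection{Redrawings and the bipartite graph}\label{graph}

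It remains only to match our terminology with that of \cite{Kenyon}. There one forms the plane graph $\G$ which joins each tile to the maximal segments containing its sides. Two nondegenerate tilings are equivalent when these plane graphs agree, together with their boundary labels.

The T's of a tiling correspond to the bounded faces of $\G$, and the corners of $R$ to the arcs of the outer face between consecutive boundary segments. An equivalence therefore gives a bijection of vertices which respects tiles and segments. If edge directions are kept, this bijection is a redrawing.

Conversely, let $f$ be admissible and injective. The corners meeting at $f(v)$ are the images of those meeting at $v$ and have the same angles, so the new tiling is nondegenerate. Two sides lie on the same maximal segment exactly when they are linked by a chain of parallel sides, consecutive ones sharing an endpoint. An injective redrawing preserves this relation, as well as the counterclockwise order of the sides of each tile. So the new tiling has the same plane graph $\G$.

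Any other admissible $f$ is a limit of injective ones, namely $f+\eps\,\id$ as $\eps\to0$. These are the degenerate members of the family, in which tiles collapse or vertices collide. They have to be included, here as in \cite{Kenyon}, since $a_w$ may vanish.

The family is also described in \cite[\S3.2]{Kenyon} by linear equations: the side vectors of the new tiles must sum to zero around each interior maximal segment. Every redrawing satisfies these equations. For the converse, slit $R$ open along these segments. The sides of the tiles become the edges of a plane graph on $V$ whose bounded faces are the tiles and the slits. Side vectors which sum to zero around each of these faces sum to zero around every cycle. They are therefore the increments of a map $V\to\R^2$, and this map is a redrawing. So Theorem \ref{shapes} also shows that the equations determine $(a_w)$ up to scale.

\section{Areas and nested tiles}

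Lemma \ref{count} does not require admissibility, so it can be applied to the difference of two tilings.

\begin{theorem}\label{nested}
Let $f\ne g$ be admissible redrawings which agree at the corners of $R$. Suppose that for each $w$ the tiles $f(t_w)$ and $g(t_w)$ are uncollapsed and have the same orientation. Then for some $w$, one of $f(t_w)$ and $g(t_w)$ properly contains the other.
\end{theorem}

\begin{proof}
Put $d=f-g$. Choose a tile $t_0$ having a corner at which $d\ne0$, and a point $p\in t_0$ which is generic for $\id$. For the redrawing $F=\id+Md$, with $M\in\R$, we have
$$x_i=\langle\nu_i,\,p-v_i\rangle-M\delta_i,\qquad\text{where}\quad
\delta_i=\langle\nu_i,d(v_i)\rangle=\langle\nu_i,d(v_{i+1})\rangle .$$
Take $M$ so large that $x_i$ has the sign of $-\delta_i$ whenever $\delta_i\neq0$. Then $p$ is generic for $F$.

Since $F$ fixes the corners of $R$, we have $\tau(R)=0$. The numbers $\tau(t_w)$ are even, so by Lemma \ref{count} one of them is zero. For that tile $t_w$, the $\delta_i$ are all $\ge0$ or all $\le0$. They are not all zero. If they were, $d$ would vanish at every corner of $t_w$, whereas Lemma \ref{two} would give $p\in F(t_w)=t_w$, that is, $t_w=t_0$.

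Let $\sigma=\pm1$ be the common orientation of $f(t_w)$ and $g(t_w)$. Then
$$f(t_w)=\{q:\ \sigma\langle\nu_i,\,q-f(v_i)\rangle\ge0\ \text{ for all } i\},$$
and likewise for $g$. In passing from $g(t_w)$ to $f(t_w)$, side $i$ moves inward by $\sigma\delta_i$. So no side moves outward or no side moves inward, and at least one side moves.
\end{proof}

Area and perimeter both increase strictly under proper inclusion of convex polygons. This gives the following, of which the statement about areas is \cite[Theorem 5]{Kenyon}.

\begin{corollary}
Among the tilings of $R$ combinatorially equivalent to $T$, with the same edge directions and with given tile orientations, at most one has prescribed tile areas, and at most one has prescribed tile perimeters.
\end{corollary}

\end{document}
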